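\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Qc}{\mathcal Q}
\newcommand{\Sc}{\mathcal S}
\DeclareMathOperator{\osc}{osc}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Conjecture}[Theorem]{Conjecture}

\begin{document}

\title{Circuit-hyperplanes and quadratic Gr\"obner bases of matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 2002, Herzog and Hibi asked whether the toric ideal of every matroid has a quadratic Gr\"obner basis. In 2026 the Fano matroid was shown to be a counterexample, and it was conjectured that the answer is affirmative for dyadic matroids, hence for graphic matroids. We study the class $\Qc$ of matroids for which such a basis exists. We prove that $\Qc$ contains every matroid that becomes a positroid when one circuit-hyperplane is relaxed. In particular the conjecture holds for all wheels, so $\Qc$ contains infinitely many $3$-connected graphic matroids. We also prove that the number of matroids in $\Qc$ on $n$ elements is doubly exponential in $n$. Consequently almost all matroids in $\Qc$ are representable over no field.
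\end{abstract}

\maketitle

\section*{Introduction}

Let $\Ac$ be a family of $r$-subsets of $[n]=\{1,\dots,n\}$ and let $K$ be a field. The {\em toric ideal} $I_\Ac$ is the kernel of
\[
K[x_B : B\in\Ac]\longrightarrow K[t_1,\dots,t_n,s],\qquad x_B\longmapsto s\prod_{i\in B}t_i .
\]
When $\Ac$ is the set of bases of a matroid $M$, we write $I_M$ for $I_\Ac$. Our matroid terminology follows \cite{Oxley}. White conjectured that $I_M$ is generated by quadratic binomials. This is known, for example, for graphic matroids \cite{Blasiak} and for sparse paving matroids \cite{Bonin}. Herzog and Hibi \cite{HH} asked whether $I_M$ even has a quadratic Gr\"obner basis. Let $\Qc$ be the class of matroids for which it does. Their question was answered in 2026, by computer, in two independent papers.

\smallskip

\noindent
{\bf Theorem} (\cite{BCLLM,DFMR}){\bf .}
The Fano matroid $F_7$ does not belong to $\Qc$.

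\smallskip

The problem is now to describe $\Qc$. Backman, Cheung, Laso\'n, Liu and Micha\l ek observed in their data a connection with representability, and proposed the following.

\begin{Conjecture}[\cite{BCLLM}]
\label{dyadic}
Every dyadic matroid belongs to $\Qc$. In particular, every graphic matroid does.
\end{Conjecture}

The following matroids are known to belong to $\Qc$:
\begin{itemize}
\item uniform matroids (\cite{Sturmfels}) and, more generally, base-sortable matroids (\cite{Blum}), which are the positroids up to relabeling (\cite{LP});
\item matroids on at most $8$ elements with no $F_7$ or $F_7^*$ minor, except possibly $T_8$ (\cite{HHKS,BCLLM});
\item direct sums and $2$-sums of matroids in $\Qc$ (\cite{Shibata}; see also \cite{BCLLM}).
\end{itemize}
Base-sortable matroids are representable over $\RR$ and have no $M(K_4)$ minor (\cite{Blum,LP}), whereas every $3$-connected graphic matroid with at least four elements has such a minor. Thus the list contains only finitely many $3$-connected graphic matroids and only finitely many $3$-connected non-representable matroids. It leaves two basic questions unanswered. Does $\Qc$ contain arbitrarily large $3$-connected graphic matroids? And is $\Qc$ a small class, like the representable matroids, or does it grow doubly exponentially, like the class of all matroids?

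We answer both questions. Recall that if $H$ is a circuit-hyperplane of $M$, then the bases of $M$ together with $H$ are the bases of a matroid, the {\em relaxation} of $M$ at $H$. We construct Gr\"obner bases that survive the reverse operation, and prove that $\Qc$ contains
\begin{itemize}
\item the cycle matroid of every wheel (Theorem~\ref{thm:wheel});
\item every matroid with a base-sortable relaxation (Theorem~\ref{thm:sortable});
\item every sparse paving matroid whose non-bases are unions of parts of a fixed partition with no singleton part (Theorem~\ref{thm:parts}).
\end{itemize}
The last family shows that $\Qc$ has at least $2^{2^{n/2-O(\log n)}}$ members on $[n]$, and that almost all members of $\Qc$ are non-representable (Corollary~\ref{cor:count}). All our initial ideals are squarefree. Hence the base polytopes of these matroids have regular unimodular flag triangulations, and their base rings are Koszul.

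These results do not settle Conjecture~\ref{dyadic}, which remains open even for graphic matroids. The graphs for which we prove it are given in Corollary~\ref{cor:graphs}.

\section{A sufficient condition for quadratic Gr\"obner bases}

This section collects three tools used in all of our proofs. Fix a family $\Ac$ of $r$-subsets of $[n]$. We identify monomials with multisets of members of $\Ac$, and call a multiset of size two a {\em pair}. Two multisets are {\em equivalent} if they have the same size and cover each element of $[n]$ equally often. This means that the difference of the two monomials lies in $I_\Ac$.

A {\em weight} is a map $\omega:\Ac\to\RR^N$. It is extended to multisets by addition, and its values are compared lexicographically. A pair is {\em minimal} if no equivalent pair in $\Ac$ has smaller weight. A multiset is {\em locally minimal} if every pair contained in it is minimal. We call $\omega$ {\em good} if any two equivalent locally minimal multisets are equal. The first tool is a form of the usual criterion for Gr\"obner bases of toric ideals.

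\begin{Proposition}
\label{good}
If $\Ac$ has a good weight, then $I_\Ac$ has a squarefree quadratic initial ideal.
\end{Proposition}

\begin{proof}
Compare monomials by degree, then by weight, and then by a fixed monomial order. This is a monomial order $<$. Let $J$ be the ideal generated by the non-minimal pairs, so that $J\subset{\rm in}_<(I_\Ac)$. The monomials outside $J$ are the locally minimal multisets. Let $u$ be one of them, and let $v$ be the standard monomial equivalent to $u$. Then $v\notin J$, and hence $u=v$. Thus $J={\rm in}_<(I_\Ac)$. A pair $\{B,B\}$ is equivalent to no other pair, so $J$ is squarefree.
\end{proof}

A set $H\in\Ac$ is a {\em corner} of $\omega$ if every minimal pair $\{H,B\}$ satisfies $|H\setminus B|\le1$.

\begin{Proposition}
\label{corner}
Let $\omega$ be a good weight on $\Ac$ and let $\Hc$ be any set of corners of $\omega$. Then the restriction of $\omega$ to $\Ac\setminus\Hc$ is good.
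\end{Proposition}

\begin{proof}
Let $\{B,B'\}$ be a minimal pair of $\Ac\setminus\Hc$, and let $\{C,C'\}$ be an equivalent minimal pair of $\Ac$. Suppose that $C\in\Hc$. Then $|C\setminus C'|\le1$, and such a pair is equivalent only to itself. Hence $C\in\{B,B'\}$, a contradiction. Thus $C\notin\Hc$, and likewise $C'\notin\Hc$. The two pairs therefore have the same weight, and $\{B,B'\}$ is minimal in $\Ac$. It follows that locally minimal multisets of $\Ac\setminus\Hc$ are locally minimal in $\Ac$.
\end{proof}

Two of our weights are built as follows. Suppose that the members of $\Ac$ are encoded by distinct subsets $\lambda(B)$ of a linearly ordered set $\{1,\dots,N\}$ of {\em letters}. The {\em prefix} of $B$ at $t$ is
\[
B_{<t}=\{u\in\lambda(B):u<t\}.
\]
Let $\omega_0$ be a weight, and for each letter $t$ let $\pi_t$ be an injective real-valued function on the prefixes at $t$. Put
\begin{equation}
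\label{weight}
\omega=(\omega_0,\omega_1,\dots,\omega_N),\qquad
\omega_t(B)=\begin{cases}\pi_t(B_{<t})&\text{if } t\in\lambda(B),\\ 0&\text{otherwise}\end{cases}
\quad(1\le t\le N).
\end{equation}
Suppose also that certain prefixes at $t$ are declared {\em open}, and that $B_{<t}$ is open whenever $t\in\lambda(B)$.

\begin{Proposition}
\label{deal}
The weight \eqref{weight} is good if it has the following properties{\rm :}
\begin{itemize}
\item[(a)] equivalent locally minimal multisets use each letter equally often{\rm ;}
\item[(b)] if $\{B,B'\}$ is a minimal pair, $t\in\lambda(B')\setminus\lambda(B)$ and $B_{<t}$ is open, then $\pi_t(B'_{<t})\le\pi_t(B_{<t})$.
\end{itemize}
\end{Proposition}

\begin{proof}
Let $U$ be locally minimal. We show by induction on $t$ that the multiset of prefixes at $t$ of the members of $U$ depends only on the equivalence class of $U$. For $t=1$ all prefixes are empty. By (a), the class determines the number $\mu$ of members containing the letter $t$. By (b), their prefixes are the first $\mu$ open prefixes, counted with multiplicity, in increasing order of $\pi_t$. Since $\pi_t$ is injective, this determines the multiset of prefixes at $t+1$. The prefixes at $N+1$ are the sets $\lambda(B)$, and these determine $U$.
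\end{proof}

\section{Quadratic Gr\"obner bases for wheels}

In this section we treat wheels, as a special case of a family of sets that is needed again in Section~3. Identify $[n]$ with the cycle $\ZZ/n\ZZ$, and fix an $r$-subset $H$. Let $\Sc(H)$ be the family of $r$-subsets $B$ such that the elements of $B\setminus H$ and those of $H\setminus B$ alternate around the cycle. In particular $H\in\Sc(H)$.

An {\em arc} is a cyclic interval
\[
[x,h)=\{x,x+1,\dots,h-1\}\qquad\text{with } x\notin H,\ h\in H.
\]
We call $x$ its {\em start} and $h$ its {\em end}. For $B\in\Sc(H)$, let $\lambda(B)$ be the set of arcs $[x,h)$ where $x\in B\setminus H$ and $h$ is the first element of $H\setminus B$ after $x$. Disjoint arcs have different starts and different ends. It follows that $\lambda$ is a bijection from $\Sc(H)$ onto the sets of pairwise disjoint arcs; its inverse adds the starts to $H$ and removes the ends. Two multisets of the same size are equivalent exactly when their arcs have the same multiset of starts and the same multiset of ends.

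A multiset of arcs is {\em laminar} if any two of its arcs are nested or disjoint. Give an arc $\alpha$ the {\em cost} $(|\alpha|,-|\alpha|^2)\in\RR^2$. The next statement is the familiar matching of parentheses on a circle. Related triangulations appear in \cite{CPS,FR}.

\begin{Proposition}
\label{laminar}
Let $X$ be a multiset of arcs. There is exactly one laminar multiset $X^*$ with the same starts and ends as $X$. It covers each point at most as often as $X$ does. If $X\ne X^*$, then the total cost of $X^*$ is smaller than that of $X$.
\end{Proposition}

\begin{proof}
Suppose that $\alpha=[x,h)$ and $\beta=[x',h')$ in $X$ are neither nested nor disjoint. If $\alpha\cup\beta\ne[n]$, replace them by the arcs $\alpha\cup\beta$ and $\alpha\cap\beta$. The total length is unchanged and the sum of the squared lengths increases. If $\alpha\cup\beta=[n]$, then $\alpha\cap\beta$ is the disjoint union of the arcs $[x,h')$ and $[x',h)$. Replace $\alpha,\beta$ by these two arcs, which decreases the total length by $n$. Each step preserves starts and ends, lowers the cost, and covers no point more often than before. After finitely many steps we reach a laminar multiset.

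It remains to prove uniqueness. Let $Y$ be a nonempty laminar multiset, and let $c(i)$ be the number of its arcs containing $i$. The starts and ends determine each difference $c(i)-c(i-1)$. Let $[x,h)$ be a maximal arc of $Y$. An arc containing $h$ also contains $h-1$, because no arc starts in $H$. Such an arc of $Y$ would properly contain $[x,h)$. Hence $c(h)=0$. Thus $\min c=0$, and the function $c$ is determined. Moreover, the maximal arcs of $Y$ are the maximal cyclic intervals on which $c>0$. Removing one copy of each of them and using induction, we see that $Y$ is determined.
\end{proof}

A laminar multiset of arcs must next be distributed among the members of a monomial. This is a coloring problem for the intersection graph of the arcs, and listing the arcs by decreasing length is a perfect ordering of that graph. Greedy choices along a perfect ordering, and switches of two colors on a connected component, were applied to toric ideals of stable sets in \cite{OST}. Below we use both techniques, with the additional rule that an empty color class is served first.

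\begin{Proposition}
\label{star}
The family $\Sc(H)$ has a good weight of which $H$ is a corner.
\end{Proposition}

\begin{proof}
Take as letters all arcs $\alpha_1,\dots,\alpha_N$, numbered so that $|\alpha_1|\ge\dots\ge|\alpha_N|$. Let $\omega_0(B)$ be the total cost of $\lambda(B)$, and let
\[
\pi_t(P)=\sum_{\alpha_u\in P}2^u .
\]
Call a prefix at $t$ open if all its arcs are disjoint from $\alpha_t$. We check the conditions of Proposition~\ref{deal} for the weight \eqref{weight}.

Let $\{B,B'\}$ be a minimal pair and let $X$ be the multiset of its arcs. Since $X$ covers each point at most twice, so does $X^*$. One copy of each maximal arc of $X^*$ gives a set of disjoint arcs, and the remaining arcs of $X^*$ are also disjoint. Hence $X^*$ is the multiset of arcs of a pair equivalent to $\{B,B'\}$. By minimality and Proposition~\ref{laminar}, $X=X^*$. Consequently the arcs of any locally minimal multiset are laminar, and (a) follows from the uniqueness in Proposition~\ref{laminar}.

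Now suppose that $\alpha_t\in\lambda(B')\setminus\lambda(B)$ and that $B_{<t}$ is open. Let $Z$ be the set of arcs of $B$ that meet $\alpha_t$. Each of them is nested with $\alpha_t$. None contains $\alpha_t$, since it would then belong to $B_{<t}$. So the arcs of $Z$ are properly contained in $\alpha_t$ and come after it. Define $C,C'\in\Sc(H)$ by
\[
\lambda(C)=(\lambda(B)\setminus Z)\cup\{\alpha_t\},\qquad
\lambda(C')=(\lambda(B')\setminus\{\alpha_t\})\cup Z .
\]
Both are sets of disjoint arcs. The pair $\{C,C'\}$ is equivalent to $\{B,B'\}$ and has the same values of $\omega_0,\dots,\omega_{t-1}$. Its value of $\omega_t$ is $\pi_t(B_{<t})$, while that of $\{B,B'\}$ is $\pi_t(B'_{<t})$. Minimality gives (b).

Finally, suppose that $\{H,B'\}$ is minimal and $|H\setminus B'|\ge2$. Let $\alpha_t$ be the second arc of $B'$. Then $H_{<t}=\emptyset$ is open and $\pi_t(H_{<t})=0<\pi_t(B'_{<t})$, contrary to (b). Hence $H$ is a corner.
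\end{proof}

For $r\ge3$, the {\em wheel} $W_r$ consists of a cycle $v_1v_2\cdots v_r$, its rim, and a further vertex joined by a spoke to each $v_i$.

\begin{Theorem}
\label{thm:wheel}
For every $r\ge3$, the toric ideal of the cycle matroid $M(W_r)$ has a squarefree quadratic initial ideal.
\end{Theorem}

\begin{proof}
Label the spoke at $v_i$ by $2i-1$ and the edge $v_iv_{i+1}$ by $2i$, where $v_{r+1}=v_1$. Let $H=\{2,4,\dots,2r\}$ be the rim. A set of edges is a spanning tree exactly when it omits at least one rim edge and contains exactly one spoke to each of the paths into which the omitted edges cut the rim. Thus the set of bases is $\Sc(H)\setminus\{H\}$. Apply Propositions~\ref{star}, \ref{corner} and \ref{good}.
\end{proof}

\begin{Corollary}
\label{cor:graphs}
Let $G$ be a graph having none of $K_5\setminus e$, $K_{3,3}$ and the triangular prism as a minor. Then $M(G)$ belongs to $\Qc$.
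\end{Corollary}

\begin{proof}
The matroid $M(G)$ is obtained from $3$-connected minors by direct sums and $2$-sums (\cite[Section~8.3]{Oxley}), and these operations preserve $\Qc$ (\cite{Shibata}). A $3$-connected matroid with at most three elements is uniform. Wagner \cite{Wagner} proved that a simple $3$-connected graph with no $K_5\setminus e$ minor is a wheel, $K_{3,3}$ or the triangular prism. Hence the remaining $3$-connected minors of $M(G)$ are covered by Theorem~\ref{thm:wheel}.
\end{proof}

\section{Matroids with a base-sortable relaxation}

We now insert the weight of Proposition~\ref{star} into the sorting Gr\"obner basis of Sturmfels. Fix an $r$-subset $H$ of $[n]$. The {\em height function} of an $r$-subset $B$ is
\[
f_B(i)=|B\cap[i]|-|H\cap[i]|\qquad(i\in[n]).
\]
Write $\osc f=\max f-\min f$. A pair $\{B,B'\}$ is {\em sorted} if $\osc(f_B-f_{B'})\le1$. Equivalently, $B'\in\Sc(B)$. A multiset is sorted if all pairs in it are sorted.

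\begin{Proposition}[{\cite[Theorem~14.2]{Sturmfels}}]
\label{sorting}
Every multiset $U$ of $r$-subsets of $[n]$ is equivalent to exactly one sorted multiset ${\rm sort}(U)$.
\end{Proposition}

A family $\Ac$ is {\em sortable} if ${\rm sort}(U)$ consists of members of $\Ac$ for every pair $U$ in $\Ac$. A matroid is {\em base-sortable} if its family of bases is sortable for some labeling of the ground set.

For fixed $i$ and $j$, the integers $f_B(i)-f_B(j)$ with $B\in{\rm sort}(U)$ differ from each other by at most one. Each is therefore obtained by rounding the average of the corresponding integers for $U$. Since $\Sc(D)$ is defined by integer bounds on these differences, we have the following for every $r$-subset $D$:
\begin{itemize}
\item[$(*)$] if all members of $U$ lie in $\Sc(D)$, then so do all members of ${\rm sort}(U)$.
\end{itemize}

We need a weight that favors sorted pairs but is indifferent inside $\Sc(H)$. For $f:[n]\to\ZZ$ and $m\in\ZZ$, put
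\[
\varphi_m(f)=|\{i:f(i)>m\}|\cdot|\{i:f(i)\le m\}|.
\]
Define $\sigma=(\sigma_1,\sigma_2)$ by
\[
\sigma_1(B)=\sum_{i,j\in[n]}\ \sum_{\substack{c\in\ZZ\\ 0<|c|\le n}}|f_B(i)-f_B(j)-c|,\qquad
\sigma_2(B)=\sum_{\ell<m}\varphi_\ell(f_B)\varphi_m(f_B).
\]
Neither expression changes when an integer constant is added to $f_B$.

\begin{Proposition}
\label{flat}
Let $\{B,B'\}$ be a pair that is not sorted, and let $\{C,C'\}={\rm sort}(\{B,B'\})$. Then $\sigma(\{C,C'\})\le\sigma(\{B,B'\})$, with equality if and only if $B,B'\in\Sc(H)$.
\end{Proposition}

\begin{proof}
Put $f=f_B$ and $g=f_{B'}$. For integers $a,b,c$ we have $|a-c|+|b-c|\ge|a+b-2c|$, with strict inequality exactly when $c$ lies strictly between $a$ and $b$. The latter is impossible if $|a-b|\le1$. Hence sorting does not increase $\sigma_1$. It decreases $\sigma_1$ exactly when, for some $i$ and $j$, a nonzero integer lies strictly between $f(i)-f(j)$ and $g(i)-g(j)$.

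If $B,B'\in\Sc(H)$, all these differences lie in $\{-1,0,1\}$, so $\sigma_1$ is unchanged. By $(*)$ we have $C,C'\in\Sc(H)$, and $\sigma_2$ vanishes on $\Sc(H)$. Thus equality holds.

It remains to examine $\sigma_2$ when $\sigma_1$ is unchanged. Let $P$ and $Q$ be the sets on which $f-g$ attains its maximum and its minimum. For $i\in P$ and $j\in Q$,
\[
(f(i)-f(j))-(g(i)-g(j))=\osc(f-g)\ge2 .
\]
Only $0$ can lie strictly between the two differences, so they equal $1$ and $-1$. Hence, after adding a constant to $g$, there is an integer $m$ such that
\[
(f,g)=(m+1,m)\text{ on }P,\qquad (f,g)=(m,m+1)\text{ on }Q,\qquad f=g\text{ elsewhere}.
\]
The sum $f_C+f_{C'}$ equals $f+g$ up to a constant. The difference $f_C-f_{C'}$ has the same parity as this sum and has oscillation at most one. So, up to a constant and a sign, it is the indicator function of $P\cup Q$. It follows that $f_C$ and $f_{C'}$ are $\max(f,g)$ and $\min(f,g)$, in some order and up to constants.

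For $\ell\ne m$, the four functions $f$, $g$, $\max(f,g)$ and $\min(f,g)$ exceed $\ell$ on the same set. They exceed $m$ on sets of sizes $a+|P|$, $a+|Q|$, $a+|P|+|Q|$ and $a$, for some $a\ge0$. Therefore
\[
\sigma_2(\{B,B'\})-\sigma_2(\{C,C'\})=2\,|P|\,|Q|\sum_{\ell\ne m}\varphi_\ell(f)\ \ge\ 0 .
\]
If this is zero, then $f$ takes only the values $m$ and $m+1$, and so does $g$. This means that $B,B'\in\Sc(H)$.
\end{proof}

\begin{Theorem}
\label{thm:sortable}
Let $M$ be a matroid with a circuit-hyperplane $H$ such that the relaxation of $M$ at $H$ is base-sortable. Then $I_M$ has a squarefree quadratic initial ideal.
\end{Theorem}

\begin{proof}
Let $\Ac$ be the family of bases of the relaxation, labeled so that $\Ac$ is sortable. We first show that every $B\in\Sc(H)$ belongs to $\Ac$, by induction on its number of arcs. We have $H\in\Ac$. If $B$ has one arc, then $B=(H\setminus\{h\})\cup\{x\}$, which is a basis because $H$ is a circuit-hyperplane. Otherwise, split the arcs of $B$ into two nonempty sets $\lambda(B_1)$ and $\lambda(B_2)$. Then $B_1,B_2\in\Ac$ and ${\rm sort}(\{B_1,B_2\})=\{H,B\}$, so $B\in\Ac$.

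Let $\omega$ be the weight on $\Sc(H)$ from Proposition~\ref{star}, extended by zero to $\Ac$. Consider the weight $(\sigma,\omega)$ on $\Ac$. By Proposition~\ref{flat}, equivalent pairs in $\Sc(H)$ have the same value of $\sigma$, namely that of their common sorted pair. Together with the strict inequality in Proposition~\ref{flat}, this gives the following for every minimal pair $\{B,B'\}$ of $\Ac$:
\begin{itemize}
\item[(i)] if $B,B'\in\Sc(H)$, then the pair is minimal in $\Sc(H)$ with respect to $\omega$;
\item[(ii)] otherwise, the pair is sorted.
\end{itemize}

Let $U$ be a locally minimal multiset. Let $U_0$ consist of its members in $\Sc(H)$, and $U_1$ of its other members. By (ii), $U_1$ is sorted, and all members of $U_0$ lie in $\Sc(D)$ for every $D\in U_1$. By $(*)$, the members of ${\rm sort}(U_0)$ lie in these families $\Sc(D)$ and also in $\Sc(H)$. Hence
\[
{\rm sort}(U)={\rm sort}(U_0)\cup U_1,
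\]
and $U_1$ is precisely the part of ${\rm sort}(U)$ outside $\Sc(H)$. So the equivalence class of $U$ determines $U_1$ and the equivalence class of $U_0$. By (i), $U_0$ is locally minimal for the good weight $\omega$, so $U_0$ is determined as well. Thus $(\sigma,\omega)$ is good.

Let $\{H,B\}$ be a minimal pair. If $B\notin\Sc(H)$, then this pair is not sorted, contrary to (ii). Hence (i) applies, and $|H\setminus B|\le1$ by Proposition~\ref{star}. So $H$ is a corner. Since the bases of $M$ form the family $\Ac\setminus\{H\}$, Propositions~\ref{corner} and \ref{good} complete the proof.
\end{proof}

\begin{Remark}
By $(*)$, every family $\Sc(H)$ is sortable. Thus Theorem~\ref{thm:sortable} contains Theorem~\ref{thm:wheel}, where the relaxation is a whirl.
\end{Remark}

\section{Quadratic Gr\"obner bases for sparse paving matroids}

In this section we construct a single good weight with exponentially many corners. Let $0<r<n$, and let $\Hc$ be a family of $r$-subsets of $[n]$ with $|H\setminus H'|\ge2$ for distinct $H,H'\in\Hc$. Then the $r$-subsets outside $\Hc$ are the bases of a matroid $M_\Hc$. Matroids of this form are called {\em sparse paving}.

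Fix a partition $[n]=E_1\cup\dots\cup E_p$ with $|E_i|\ge2$ for all $i$. Two distinct unions of parts of the same size differ by a whole part in each direction. So every family $\Hc$ of $r$-subsets that are unions of parts defines a sparse paving matroid. The V\'amos matroid is an example, with four parts of size two.

The priority rule in the next proof gives each letter to the sets that still need the most letters. It is the rule behind the Gale--Ryser theorem \cite{Ryser}.

\begin{Theorem}
\label{thm:parts}
Let $\Hc$ be any family of $r$-subsets of $[n]$, each of which is a union of parts $E_i$. Then the toric ideal of $M_\Hc$ has a squarefree quadratic initial ideal.
\end{Theorem}

\begin{proof}
Let $\Ac$ be the family of all $r$-subsets of $[n]$. By Propositions~\ref{good} and \ref{corner}, it suffices to find a good weight on $\Ac$ for which every member of $\Hc$ is a corner.

Put $a_i(B)=|B\cap E_i|$ and $\omega_0(B)=\sum_i a_i(B)^2$. We use two kinds of letters. The {\em units} are the symbols $(\ell,i)$ with $1\le i\le p$ and $1\le\ell\le|E_i|$, ordered first by their {\em level} $\ell$ and then by $i$. They are followed by the elements of $[n]$. Let
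\[
\lambda(B)=\{(\ell,i):\ell\le a_i(B)\}\cup B .
\]
The units form one {\em group} of letters, and each $E_i$ forms another. For a letter $t$, let $c_t(B)$ be the number of letters $u\ge t$ of $\lambda(B)$ in the group of $t$. This number depends only on $B_{<t}$. Indeed, $\lambda(B)$ has exactly $r$ units, and its units determine all the numbers $a_i(B)$. Hence we can choose an injective function $\pi_t$ such that
\begin{equation}
\label{priority}
c_t(B)>c_t(B')\quad\Longrightarrow\quad\pi_t(B_{<t})<\pi_t(B'_{<t}).
\end{equation}
Declare all prefixes open, and let $\omega$ be the weight \eqref{weight}.

Let $\{B,B'\}$ be a minimal pair. We claim that
\begin{equation}
\label{balanced}
|a_i(B)-a_i(B')|\le1\qquad\text{for all }i.
\end{equation}
Suppose that $a_i(B)\ge a_i(B')+2$, and choose $j$ with $a_j(B)<a_j(B')$. Exchange an element of $(B\setminus B')\cap E_i$ with an element of $(B'\setminus B)\cap E_j$. The contribution of $i$ to $\omega_0$ decreases and that of $j$ does not increase. This contradiction proves \eqref{balanced}. Consequently, in a locally minimal multiset the numbers $a_i$ take at most two consecutive values, so their multiset is determined by their sum. This proves condition (a) of Proposition~\ref{deal}.

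For (b), suppose that $t\in\lambda(B')\setminus\lambda(B)$ and $\pi_t(B_{<t})<\pi_t(B'_{<t})$. By \eqref{priority}, $c_t(B)\ge c_t(B')$. Hence there is a letter $u>t$ in the group of $t$ with $u\in\lambda(B)\setminus\lambda(B')$. If $t$ and $u$ are elements of $[n]$, exchange them between $B$ and $B'$. This leaves the units of both sets unchanged. If $t=(\ell,i)$ and $u=(m,j)$ are units, then \eqref{balanced} gives
\[
a_i(B)=\ell-1,\quad a_i(B')=\ell,\quad a_j(B)=m,\quad a_j(B')=m-1,
\]
and in particular $i\ne j$. In this case exchange an element of $(B'\setminus B)\cap E_i$ with an element of $(B\setminus B')\cap E_j$. The effect on units is to exchange $t$ and $u$.

In both cases we obtain an equivalent pair with the same value of $\omega_0$ and the same prefixes at $t$, and the letter $t$ has passed from $B'$ to $B$. So all coordinates of the weight before $\omega_t$ are unchanged and $\omega_t$ decreases, a contradiction. Thus $\omega$ is good.

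Finally, let $H\in\Hc$ and let $\{H,B'\}$ be a minimal pair. By \eqref{balanced}, the units in $\lambda(B')\setminus\lambda(H)$ have level $1$, and there are $|B'\setminus H|$ of them. The units in $\lambda(H)\setminus\lambda(B')$ have the form $(|E_i|,i)$, so their level is at least $2$. Suppose that $|B'\setminus H|\ge2$, and let $t$ be the second unit in $\lambda(B')\setminus\lambda(H)$. Then $B'_{<t}$ has one more unit than $H_{<t}$. Hence $c_t(H)>c_t(B')$, and \eqref{priority} gives $\pi_t(H_{<t})<\pi_t(B'_{<t})$. This contradicts (b). Therefore $H$ is a corner.
\end{proof}

Let $q(n)$ be the number of matroids in $\Qc$ with ground set $[n]$. Nelson \cite{Nelson} proved that, for $n\ge12$, at most $2^{n^3/4}$ matroids on $[n]$ are representable over some field.

\begin{Corollary}
\label{cor:count}
Let $n\ge4$ and $p=\lfloor n/2\rfloor$. Then $\log_2q(n)\ge\binom{p}{\lfloor p/2\rfloor}$. Consequently
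\[
\frac n2-O(\log n)\ \le\ \log_2\log_2q(n)\ \le\ n,
\]
and the proportion of representable matroids among the members of $\Qc$ on $[n]$ tends to $0$ as $n\to\infty$.
\end{Corollary}

\begin{proof}
Partition $[2p]$ into $p$ parts of size two and put $r=2\lfloor p/2\rfloor$. There are $\binom{p}{\lfloor p/2\rfloor}\ge2^p/(p+1)$ unions of parts of size $r$. By Theorem~\ref{thm:parts}, each set $\Hc$ of such unions gives a member of $\Qc$, and different sets give different matroids. If $n$ is odd, add a loop, which does not change the toric ideal. The upper bound holds because there are only $2^{2^n}$ families of subsets of $[n]$. The last assertion follows from Nelson's bound.
\end{proof}

\begin{Remark}
It is observed in \cite{DFMR} that almost no matroid belongs to $\Qc$, provided that almost all matroids have a Fano minor, as is conjectured. Corollary~\ref{cor:count} is compatible with this prediction. We do not know whether the constant $1/2$ in the lower bound is best possible.
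\end{Remark}

\end{document}
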